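\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{\left\| #1 \right\|_1}
\newcommand{\PP}{(\mathbf{P})}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Div}{div}

\title{\bf $L^1$ regularizing effect and strong solutions\\
for filtration equations without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the filtration equation $u_t+A\theta=0$, $\theta\in\gamma(x,u)$, with bounded initial data. Here $\gamma$ is a maximal monotone graph and $A$ is the negative Laplacian or, more generally, the operator of a symmetric Dirichlet form. The estimate $\|u_t(t)\|_{L^1}\le C/t$ is classical when $\gamma$ is a power or satisfies power-like differential inequalities. We prove it, in the sense of measures, without any homogeneity, convexity or smoothness condition. It is enough that $\gamma^{-1}$ have modulus of continuity $|\log\delta|^{-p}$ for some $p>1$; the dependence on $x$ may be just measurable, and the constant does not depend on $A$. This statement is false for $p<1/2$. On the torus we obtain the estimate for $t\le1$ and for every graph independent of $x$, provided that the initial datum has the same logarithmic modulus in $L^1$. In both cases solutions are strong if the graph has positive slope almost everywhere. The proof rests on an energy inequality for arbitrary sequences of local relaxations and on a decomposition of the $L^1$ norm by double obstacle problems.
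\end{abstract}

\section{Introduction}

The subject of this paper is the regularity in time of the solution to
\begin{equation}
u_t+A\theta=0\quad\text{in }\Omega\times(0,+\infty)
\label{eq1}
\end{equation}
\begin{equation}
\theta\in\gamma(x,u)\quad\text{in }\Omega\times(0,+\infty)
\label{eq2}
\end{equation}
\begin{equation}
u(\cdot,0)=u_0\quad\text{in }\Omega
\label{eq3}
\end{equation}
where $\Omega$ is a bounded open subset of $\R^d$ or the flat torus, and $\gamma(x,\cdot)$ is a maximal monotone graph (see \cite{Brezis}). The model for $A$ is $-\Div(K(x)\nabla\,\cdot\,)$, with a bounded, measurable, symmetric and uniformly elliptic matrix $K$, under homogeneous Dirichlet, homogeneous Neumann or periodic conditions. Fractional powers, and nonlocal operators with rough symmetric kernels such as those in \cite{PQR}, are also admitted.

In heat conduction with change of phase, $u$ is the enthalpy and $\theta$ the temperature, and each horizontal segment of $\gamma$ represents a latent heat. In filtration problems, $u$ is a density or a saturation and $\theta$ is the Kirchhoff potential. Vertical segments then describe saturated zones, while the dependence on $x$ accounts for a heterogeneous medium. We refer to \cite{Vazquez} for the general theory.

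Equation \eqref{eq1} is a conservation law and generates contractions in $L^1(\Omega)$. A basic question is whether its two terms are integrable, or at least are finite measures, at positive times when the datum is rough. The theory of subdifferentials \cite{Brezis71} gives a time derivative in $H^{-1}$ only. For $\gamma(u)=|u|^{m-1}u$ with $m\neq1$, the answer is contained in the estimate
\begin{equation}
\no{u_t(t)}\le\frac{2\no{u_0}}{|m-1|\,t}
\label{BC}
\end{equation}
of B\'enilan and Crandall \cite{BC}, which followed the work of Aronson and B\'enilan \cite{AB}. Its proof relies on the homogeneity of $\gamma$. Crandall and Pierre \cite{CP1,CP2} extended the effect to functions $\gamma$ subject to bounds on the quotient $\gamma\gamma''/(\gamma')^2$. B\'enilan and Gariepy \cite{BG} showed that, under a nondegeneracy condition, $u_t$ is a function once it is known to be a measure.

Another approach is based on the kinetic formulation and on averaging lemmas (see \cite{TT,GST,LS}). It does not use homogeneity, but it needs quantitative information on $\gamma'$ and yields less than one derivative in time. Finally, for the Laplacian in $\R^d$ and a graph independent of $x$, one can combine the $L^1$ contraction with parabolic dilations. This bounds $tu_t$ in terms of $x\cdot\nabla u_0$, and thus costs a full derivative of the datum. To our knowledge, it was not known whether $u_t$ is a measure for all bounded data even when $A=-\Delta$ and $\gamma$ is a general smooth increasing function with H\"older continuous inverse.

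We prove that no structure of $\gamma$ is needed. A bound of order $1/t$ holds as soon as $\gamma^{-1}$ has a logarithmic modulus of continuity. On the torus it holds for small times for all graphs independent of $x$, as soon as $u_0$ has a logarithmic modulus in $L^1$. We deduce that solutions are strong, and we show that some modulus is necessary for the first result.

Let us describe the argument. The $L^1$ norm of a difference quotient of $u$ can grow, when the step is halved, only because two consecutive increments have opposite signs. To measure this cancellation we decompose each increment by means of double obstacle problems, with obstacles $\pm\lambda$ and dyadic $\lambda$. The solution of each of these problems turns out to have bounded quadratic variation in time with respect to the energy norm. This is a consequence of Theorem~\ref{th:relax}, an inequality of Halperin's type \cite{Halperin} with a universal constant. If $S$ values of $\lambda$ are relevant and there are $P$ time steps to choose from, the cancelled fraction is then of order $(S/P)^{1/2}$. The logarithmic modulus serves only to make $S$ much smaller than $P$.

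The results are stated in Section~\ref{sec:main}. Section~\ref{sec:not} collects the notation and deals with uniqueness. The energy inequality is proved in Section~\ref{sec:relax} and the obstacle problems are studied in Section~\ref{sec:obst}. In Section~\ref{sec:app} we discretize in time, derive the a priori estimates and pass to the limit. Strong solutions and the counterexample occupy Sections~\ref{sec:strong} and~\ref{sec:ex}.

\section{Well-posedness and regularizing effect}
\label{sec:main}

Let $\Omega$ be a bounded open subset of $\R^d$ or the torus $\R^d/\mathbb{Z}^d$, with $d\ge1$, and set $H=L^2(\Omega)$ and $Q=\Omega\times(0,+\infty)$. Let $\fa$ be a closed, symmetric and nonnegative bilinear form with dense domain $V\subseteq H$. We write $\fa(v)=\fa(v,v)$ and denote by $A$ the associated self-adjoint operator. We require that $\fa$ be a Dirichlet form, that is,
\begin{equation}
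F(v)\in V\ \text{ and }\ \fa(F(v))\le\fa(v)\quad
\text{if $v\in V$, $F$ is $1$-Lipschitz, $F(0)=0$.}
\label{hp:a}
\end{equation}
Concerning the graph and the data, we suppose that for some $M>0$
\begin{equation}
\gamma(x,\cdot)\text{ is maximal monotone and }0\in\gamma(x,0),\ \text{ for a.a. }x\in\Omega
\label{hp:g}
\end{equation}
\begin{equation}
x\mapsto(I+\gamma(x,\cdot))^{-1}(r)\ \text{ is measurable for all }r\in\R
\label{hp:meas}
\end{equation}
\begin{equation}
u_0,\theta_0\in L^\infty(\Omega),\qquad
\theta_0\in\gamma(x,u_0)\ \text{ and }\ |u_0|+|\theta_0|\le M\ \text{ a.e. in }\Omega
\label{hp:data}
\end{equation}
\begin{equation}
\begin{gathered}
\text{either $\gamma$ is independent of $x$, or there is $M'$ such that}\\
|r|\le M'\ \text{ whenever }s\in\gamma(x,r)\text{ and }|s|\le M.
\end{gathered}
\label{hp:bdd}
\end{equation}
We formulate the problem in terms of the time integral of $\theta$, as in Duvaut's treatment of the Stefan problem \cite{Duvaut}.

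\bigskip\noindent
\textbf{Problem $\PP$.} Find $u,\theta\in L^\infty(Q)$ such that, with $w(t)=\int_0^t\theta$,
\begin{equation}
\theta\in\gamma(x,u)\quad\text{a.e. in }Q
\label{P1}
\end{equation}
\begin{equation}
w(t)\in D(A)\quad\text{and}\quad u(t)+Aw(t)=u_0\quad\text{for all }t\ge0.
\label{P2}
\end{equation}

The following fact is standard. Its proof is included because we need the approximation scheme anyway.

\begin{propos}[Existence and uniqueness]
\label{pr:wp}
Under \eqref{hp:a}--\eqref{hp:bdd}, Problem~$\PP$ has a solution and the component $u$ is unique. If $\fa$ is coercive, $\theta$ is unique too.
\end{propos}

We now introduce two alternative conditions, involving constants $L,p>0$. The first one concerns the graph:
\begin{equation}
\begin{gathered}
|r-r'|\le L\,|\log\delta|^{-p}\quad\text{for a.a. $x$, whenever }
s\in\gamma(x,r),\ s'\in\gamma(x,r'),\\
|s|,|s'|\le M\ \text{ and }\ |s-s'|\le\delta\le1/2 .
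\end{gathered}
\label{H1}
\end{equation}
The second one concerns the datum:
\begin{equation}
\begin{gathered}
\Omega\text{ is the torus},\quad A=\kappa(-\Delta)^\alpha\text{ with }\kappa,\alpha\in(0,1],
\quad\gamma\text{ is independent of }x,\\
\no{u_0(\cdot+y)-u_0}\le L\,|\log\delta|^{-p}\quad\text{whenever }|y|\le\delta\le1/2 .
\end{gathered}
\label{H2}
\end{equation}
Here and below, $\no{\cdot}$ is the norm of $L^1(\Omega)$.

\begin{thm}[$L^1$ regularizing effect]
\label{th:main}
Assume \eqref{hp:a}--\eqref{hp:bdd} and let $p>1$.

\noindent{\rm(i)} If \eqref{H1} holds, then
\begin{equation}
\no{u(t_2)-u(t_1)}\le C\,\frac{t_2-t_1}{t_1}\qquad\text{for all }0<t_1\le t_2,
\label{main}
\end{equation}
where $C$ depends only on $p$, $L$, $M$ and $|\Omega|$.

\noindent{\rm(ii)} If \eqref{H2} holds, then \eqref{main} is true with $\min\{t_1,1\}$ in the denominator, and $C$ depends only on $p$, $L$, $M$ and $d$.

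\noindent
In both cases, $u_t$ is a finite measure on $\Omega\times(t_1,t_2)$ for all $0<t_1<t_2<+\infty$.
\end{thm}

Let $\gamma^0(x,r)$ be the element of least modulus in $\gamma(x,r)$. Being monotone, $\gamma^0(x,\cdot)$ is differentiable almost everywhere in its domain.

\begin{thm}[Strong solutions]
\label{th:strong}
In either case of Theorem~\ref{th:main}, suppose in addition that, for a.a. $x$, the derivative of $\gamma^0(x,\cdot)$ is positive a.e. in its domain. Then $u_t\in L^1_{\rm loc}(0,+\infty;L^1(\Omega))$ and $\no{u_t(t)}\le C/\min\{t,1\}$ for a.a. $t>0$.
\end{thm}

\begin{remark}
Condition \eqref{H1} is satisfied whenever $\gamma(x,\cdot)^{-1}$ is locally H\"older continuous, uniformly in $x$. For instance, Theorems~\ref{th:main} and~\ref{th:strong} apply to sign-changing solutions of
\[
u_t=\Div\bigl(K(x)\nabla(|u|^{m(x)-1}u)\bigr)
\]
for any measurable exponent $m$ with values in a compact subset of $(0,+\infty)$. Condition \eqref{H2} holds for bounded data in $W^{\eta,1}$, however small $\eta>0$ is. It allows any set of horizontal and vertical segments in $\gamma$.
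\end{remark}

For the temperature, no modulus is needed.

\begin{thm}[Variation of $\theta$]
\label{th:temp}
Assume \eqref{hp:a}--\eqref{hp:bdd}, and let $\fa(v)\ge c_0\|v\|_H^2$ on $V$ for some $c_0>0$. Then, for all $t>0$, $\theta_t$ is a measure on $\Omega\times(t,+\infty)$ of total variation at most $M|\Omega|\,(2/(c_0t))^{1/2}$.
\end{thm}

For $u$, on the contrary, \eqref{H1} cannot be replaced by an arbitrary modulus of continuity.

\begin{propos}[Failure for $p<1/2$]
\label{pr:ex}
If $0<p<1/2$, then \eqref{hp:a}--\eqref{hp:bdd} and \eqref{H1} do not imply \eqref{main} with a constant depending only on $p$, $L$, $M$ and $|\Omega|$.
\end{propos}

\begin{remark}
We do not settle the range $1/2\le p\le1$. Nor do we treat unbounded data, or the behaviour of $u_t$ when $\gamma$ is independent of $x$ and both \eqref{H1} and \eqref{H2} fail.
\end{remark}

\section{Notation and proof of uniqueness}
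\label{sec:not}

The scalar product of $H$ is $(\cdot,\cdot)$, and $\sign0=0$. For $\eps\in(0,1)$ we set
\[
\fb(v,z)=\fa(v,z)+\eps(v,z),\qquad B=A+\eps I,
\]
so that $\fb$ is a coercive Dirichlet form. We use the following well-known consequences of \eqref{hp:a} (see, e.g., \cite[Ch.~1]{FOT}). The space $V$ is a lattice, and for $v,z\in V$ and $\ell\ge0$
\begin{equation}
\fa(v,z)\le0\quad\text{if }v,z\ge0\text{ and }vz=0
\label{disj}
\end{equation}
\begin{equation}
\fa(v,(v-\ell)^+)\ge\fa((v-\ell)^+).
\label{trunc}
\end{equation}
The same is true of $\fb$. The resolvents $R_r=(I+rB)^{-1}$ preserve positivity and are contractions in $L^1(\Omega)$ and in $L^\infty(\Omega)$. If $v\in D(B)$, then $Bv$ is the limit in $H$ of $(v-R_rv)/r$ as $r\searrow0$. Hence
\begin{equation}
Bv\ge0\ \text{ a.e. in }\{v=\ell\},\qquad\text{if }v\in D(B),\ \ell\ge0\text{ and }v\le\ell .
\label{maxp}
\end{equation}
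For the same reason $(Bv,\sign v)\ge0$, and therefore
\begin{equation}
\no{f}\le\no{f+Bv}\qquad\text{if }f\in H,\ v\in D(B)\text{ and }\sign f=\sign v .
\label{contr}
\end{equation}
The letter $c$ denotes constants which depend only on the quantities listed in Theorem~\ref{th:main} and may change from line to line.

To prove uniqueness we test the integrated equation by the temperature. This is a classical device, which is applied to a phase field system in \cite[Sect.~4]{CC}. Let $u,\theta,w$ be the differences of the corresponding components of two solutions. Then $u+Aw=0$ and $w\in H^1(0,T;H)\cap L^2(0,T;D(A))$ for all $T>0$. Multiplication by $\theta=w_t$ gives
\[
\int_0^T(u,\theta)\,dt+\frac12\fa(w(T))=0 .
\]
Both terms are nonnegative. Thus $\fa(w(T))=0$, whence $u(T)=-Aw(T)=0$. If $\fa$ is coercive, we also get $w=0$ and $\theta=0$.

\section{An inequality for relaxation sequences}
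\label{sec:relax}

In the next statement, each function minimizes the energy among those lying between itself and its predecessor. The functions are allowed to change sign.

\begin{thm}[Energy of the total variation]
\label{th:relax}
Let $v_0,\dots,v_N\in V$ and $z_n=v_n-v_{n-1}$. Suppose that, for $n=1,\dots,N$,
\begin{equation}
\fa(v_n,\zeta)\le0\qquad\text{for all }\zeta\in V\text{ with }-z_n^-\le\zeta\le z_n^+ .
\label{rel}
\end{equation}
Then
\begin{equation}
\fa\Bigl(\sum_{n=1}^Nz_n^+\Bigr)+\fa\Bigl(\sum_{n=1}^Nz_n^-\Bigr)\le\fa(v_0)-\fa(v_N).
\label{var}
\end{equation}
In particular,
\begin{equation}
\fa(v_N-v_0)\le2\bigl(\fa(v_0)-\fa(v_N)\bigr).
\label{halp}
\end{equation}
\end{thm}

\begin{proof}
We first check that, for $z,\xi\in V$ with $\xi\ge0$ and for $k>0$,
\begin{equation}
\fa\bigl(z,\min\{kz^+,\xi\}\bigr)\ge\fa(z^+,\xi)-\frac{\fa(\xi)}{4k}.
\label{aux}
\end{equation}
Put $y=\xi-kz^+$, so that $\min\{kz^+,\xi\}=\xi-y^+$. By \eqref{disj}, the left-hand side of \eqref{aux} is at least $\fa(z^+,\xi)-\fa(z^+,y^+)$. Moreover,
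\[
k\,\fa(z^+,y^+)=\fa(\xi,y^+)-\fa(y,y^+)\le\fa(\xi,y^+)-\fa(y^+)\le\tfrac14\fa(\xi),
\]
and \eqref{aux} follows.

For $\varphi\in V$ with $\varphi\ge0$, define
\[
\Pi_n(\varphi)=\sup\{-\fa(v_n,\zeta):\ \zeta\in V,\ 0\le\zeta\le\varphi\}\in[0,+\infty].
\]
We claim the following version of Kato's inequality \cite{Kato}:
\begin{equation}
\Pi_n(\varphi)+\fa(z_n^+,\varphi)\le\Pi_{n-1}(\varphi).
\label{kato}
\end{equation}
Given $\zeta\in V$ with $0\le\zeta\le\varphi$, set
\[
\zeta_k=\zeta+\min\{kz_n^+,\varphi-\zeta\}-\min\{kz_n^-,\zeta\}.
\]
Then $0\le\zeta_k\le\varphi$, and $(\zeta_k-\zeta)/k$ is admissible in \eqref{rel}. Hence
\[
-\fa(v_n,\zeta)\le-\fa(v_n,\zeta_k)\le\Pi_{n-1}(\varphi)-\fa(z_n,\zeta_k).
\]
Applying \eqref{aux} to the pairs $(z_n,\varphi-\zeta)$ and $(-z_n,\zeta)$, we find
\[
\liminf_{k\to\infty}\fa(z_n,\zeta_k)\ge
\fa(z_n,\zeta)+\fa(z_n^+,\varphi-\zeta)+\fa(z_n^-,\zeta)=\fa(z_n^+,\varphi).
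\]
Taking the supremum over $\zeta$ proves \eqref{kato}.

If $0\le\zeta\le z_n^+$, then $z_n^+-\zeta$ is admissible in \eqref{rel}. Thus $\Pi_n(z_n^+)=-\fa(v_n,z_n^+)$, which is finite. We use \eqref{kato} with $\varphi=z_n^+$ for the indices $n+1,\dots,N$, and recall that $\Pi_N\ge0$. This gives
\[
\sum_{m>n}\fa(z_m^+,z_n^+)\le-\fa(v_n,z_n^+),
\]
and consequently
\[
\fa\Bigl(\sum_nz_n^+\Bigr)\le\sum_n\bigl(\fa(z_n^+)-2\fa(v_n,z_n^+)\bigr).
\]
The sequence $(-v_n)$ also satisfies \eqref{rel}, and we add the corresponding inequality. Since $\fa(z_n^+)+\fa(z_n^-)\le\fa(z_n)$ by \eqref{disj}, and
\[
\fa(z_n)-2\fa(v_n,z_n)=\fa(v_{n-1})-\fa(v_n),
\]
we obtain \eqref{var}. Finally, $v_N-v_0$ is the difference of the two sums in \eqref{var}, which yields \eqref{halp}.
\end{proof}

\begin{remark}
Condition \eqref{rel} holds for successive harmonic replacements in arbitrary open sets, as in the Schwarz alternating method. These replacements are orthogonal projections. For a general product of $N$ orthogonal projections, \eqref{halp} holds with $N$ in place of $2$, and this is the basis of Halperin's theorem \cite{Halperin}. No constant independent of $N$ is available in that generality, because unrestricted products of three projections may diverge in norm \cite{KP}.
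\end{remark}

\section{Double obstacle problems}
\label{sec:obst}

Let $f\in H$ and $\lambda>0$. Truncation at the levels $\pm\lambda$ does not increase $\fb$, so $B+\partial I_{[-\lambda,\lambda]}$ is maximal monotone in $H$ by \cite[Prop.~2.17]{Brezis}. It is also strongly monotone. Hence there is a unique pair $\psi=\psi_\lambda(f)\in D(B)$, $\nu=\nu_\lambda(f)\in H$ such that
\begin{equation}
B\psi+\nu=f,\qquad|\psi|\le\lambda,\qquad\nu\psi=\lambda|\nu|\quad\text{a.e. in }\Omega .
\label{obst}
\end{equation}
We set
\[
J_\lambda(f)=\no{\nu}+\frac{\fb(\psi)}{2\lambda}
=\frac{(f,\psi)}{\lambda}-\frac{\fb(\psi)}{2\lambda}.
\]
This is the Moreau--Yosida regularization of the $L^1$ norm in the metric dual to $\fb$. Item (i) below is the Lewy--Stampacchia inequality for \eqref{obst}.

\begin{lem}
\label{le:obst}
{\rm(i)} Both $B\psi$ and $\nu$ lie between $0$ and $f$ a.e. in $\Omega$.

\noindent{\rm(ii)} The function $\nu'=\nu_{2\lambda}(f)$ lies between $0$ and $\nu$, and $\omega=\psi_{2\lambda}(f)-\psi$ satisfies
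\begin{equation}
B\omega=\nu-\nu',\qquad\fb(\omega)\le\lambda\bigl(\no{\nu}-\no{\nu'}\bigr).
\label{band}
\end{equation}
{\rm(iii)} For all $\tilde f\in H$ and $\chi\in D(B)$,
\begin{equation}
J_\lambda(f)+\frac{(\tilde f-f,\psi)}{\lambda}+\frac{\fb(\chi-\psi)}{2\lambda}
\le\|\tilde f-B\chi\|_1+\frac{\fb(\chi)}{2\lambda}.
\label{dual}
\end{equation}
In particular, $0\le J_\lambda(f)\le\no{f}$.
\end{lem}

\begin{proof}
(i) Where $|\psi|<\lambda$ we have $\nu=0$. Where $\psi=\lambda$ we have $\nu\ge0$, and $B\psi\ge0$ by \eqref{maxp}. The set $\{\psi=-\lambda\}$ is symmetric.

(ii) The identity in \eqref{band} is immediate. On $\{\omega>\lambda\}$ we have $\psi<\lambda$ and $\psi_{2\lambda}(f)>0$, so $\nu\le0\le\nu'$ there. Thus $\fb(\omega,(\omega-\lambda)^+)\le0$, and $\omega\le\lambda$ by \eqref{trunc} and coercivity. Likewise $\omega\ge-\lambda$. Where $\nu'>0$ we have $\psi_{2\lambda}(f)=2\lambda$, which forces $\omega=\lambda$. Then \eqref{maxp} gives $\nu\ge\nu'$ there. The set $\{\nu'<0\}$ is symmetric. Therefore $|\nu-\nu'|=|\nu|-|\nu'|$, and the inequality in \eqref{band} follows from $\fb(\omega)=(\nu-\nu',\omega)$.

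(iii) As $|\psi|\le\lambda$, we have $\lambda\|\tilde f-B\chi\|_1\ge(\tilde f,\psi)-\fb(\chi,\psi)$. Adding $\fb(\chi)/2$ and completing the square gives \eqref{dual}. For the last assertion take $\tilde f=f$ and $\chi=0$.
\end{proof}

Next, we estimate the cancellation in a sum of two functions.

\begin{lem}
\label{le:canc}
Let $f,\tilde f\in H$ and $\lambda_i=2^i\lambda_0$ for $i=0,\dots,S$, with $\lambda_0>0$. Denote by $(\psi_i,\nu_i)$ and $(\tilde\psi_i,\tilde\nu_i)$ the solutions of \eqref{obst} with $\lambda=\lambda_i$ and data $f$ and $\tilde f$. If $\nu_S=\tilde\nu_S=0$, then
\begin{equation}
\begin{split}
\|f\|_1+\|\tilde f\|_1\le{}&\|f+\tilde f\|_1+2\|B\psi_0\|_1+2\|B\tilde\psi_0\|_1\\
&+\Bigl(\|f\|_1^{1/2}+\|\tilde f\|_1^{1/2}\Bigr)
\biggl(\sum_{i=0}^{S-1}\frac{\fb(\psi_i-\tilde\psi_i)}{\lambda_i}\biggr)^{1/2}.
\end{split}
\label{canc}
\end{equation}
\end{lem}

\begin{proof}
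Set $\omega_i=\psi_{i+1}-\psi_i$ and $\tilde\omega_i=\tilde\psi_{i+1}-\tilde\psi_i$. We claim that a.e. in $\Omega$
\begin{equation}
|f|+|\tilde f|-|f+\tilde f|\le2|B\psi_0|+2|B\tilde\psi_0|
+\sum_{i<S}B\omega_i\,\frac{\psi_i-\tilde\psi_i}{\lambda_i}
+\sum_{i<S}B\tilde\omega_i\,\frac{\tilde\psi_i-\psi_i}{\lambda_i}.
\label{pointw}
\end{equation}
By Lemma~\ref{le:obst}, wherever $B\omega_i=\nu_i-\nu_{i+1}$ is nonzero we have $\psi_i=\lambda_i\sign B\omega_i$. As $|\tilde\psi_i|\le\lambda_i$, every term of the first sum is nonnegative. The same is true of the second sum. By symmetry, it is thus enough to consider a point where $f>0>\tilde f$.

At such a point the left-hand side of \eqref{pointw} equals $2\min\{f,-\tilde f\}$. Let $j$ be the least index for which $\nu_j$ or $\tilde\nu_j$ vanishes there, say $\nu_j=0$. For $i<j$ we have $\nu_i>0>\tilde\nu_i$, so $\psi_i-\tilde\psi_i=2\lambda_i$. The first sum is therefore at least
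\[
2\sum_{i<j}(\nu_i-\nu_{i+1})=2\nu_0=2f-2B\psi_0 .
\]
This proves \eqref{pointw}, which we now integrate over $\Omega$. By \eqref{band},
\[
\frac{\fb(\omega_i,\psi_i-\tilde\psi_i)}{\lambda_i}
\le\bigl(\no{\nu_i}-\no{\nu_{i+1}}\bigr)^{1/2}
\biggl(\frac{\fb(\psi_i-\tilde\psi_i)}{\lambda_i}\biggr)^{1/2}.
\]
We sum over $i$, using the Cauchy--Schwarz inequality and $\no{\nu_0}\le\no f$. The same computation for $\tilde\omega_i$ leads to \eqref{canc}.
\end{proof}

\section{Time discretization and a priori estimates}
\label{sec:app}

This section contains the proofs of the existence statement and of Theorems~\ref{th:main} and~\ref{th:temp}. Let $\tau=2^{-\mu}$, with $\mu$ a large integer, and let $\eps=\tau^2$. We replace $\gamma(x,\cdot)$ by the graph
\[
\gamma_\eps(x,\cdot)=\{(r+\eps s,\ s+\eps r):\ s\in\gamma(x,r)\}.
\]
This is a function defined on the whole of $\R$, measurable in $x$ and vanishing at $0$. Its difference quotients belong to $[\eps,1/\eps]$. We set $u^0=u_0+\eps\theta_0$ and $\theta^0=\theta_0+\eps u_0=\gamma_\eps(x,u^0)$. For $n\ge1$ we define $u^n\in H$ and $\theta^n\in D(B)$ by
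\begin{equation}
u^n-u^{n-1}+\tau B\theta^n=0,\qquad\theta^n=\gamma_\eps(x,u^n).
\label{scheme}
\end{equation}
Each step is uniquely solvable, since $\gamma_\eps^{-1}$ induces a Lipschitz continuous and strongly monotone operator in $H$.

\bigskip
\textbf{First a priori estimate.} Let $\ell\ge0$ be such that $\theta^{n-1}\le\ell$. Testing \eqref{scheme} by $(\theta^n-\ell)^+$ and using \eqref{trunc}, we get $\theta^n\le\ell$. Lower bounds are propagated in the same way. Together with \eqref{contr}, this gives
\begin{equation}
|\theta^n|\le M,\qquad\no{u^n}\le M|\Omega| .
\label{est1}
\end{equation}
If $\gamma$ is independent of $x$, these one-sided bounds imply $|u^n|\le M$. Otherwise, write $u^n=r+\eps s$ and $\theta^n=s+\eps r$ with $s\in\gamma(x,r)$. Since $rs\ge0$, we have $|s|\le M$, and \eqref{hp:bdd} yields $|u^n|\le M'+M$.

\bigskip
\textbf{Second a priori estimate.} We test \eqref{scheme} by $\theta^n$ and use the convexity of the primitive of $\gamma_\eps$. This gives
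\[
\tau\sum_{n\ge1}\fb(\theta^n)\le(u^0,\theta^0)\le M^2|\Omega| .
\]
The increment $\theta^n-\theta^{n-1}$ has the sign of $u^n-u^{n-1}=-\tau B\theta^n$. Hence $(\theta^n)_{n\ge1}$ satisfies \eqref{rel} for the form $\fb$. In particular $\fb(\theta^n)$ is nonincreasing, so that
\begin{equation}
\fb(\theta^n)\le\frac{M^2|\Omega|}{n\tau}\qquad\text{for }n\ge1 .
\label{est2}
\end{equation}
Under the coercivity assumption of Theorem~\ref{th:temp}, we deduce from \eqref{var} that for $m\ge1$
\begin{equation}
\sum_{n>m}\no{\theta^n-\theta^{n-1}}
\le\Bigl(\frac{2|\Omega|}{c_0}\,\fb(\theta^m)\Bigr)^{1/2}
\le M|\Omega|\Bigl(\frac{2}{c_0m\tau}\Bigr)^{1/2}.
\label{est2b}
\end{equation}

\bigskip
\textbf{Third a priori estimate.} Fix an integer $k\ge1$ such that $h:=k\tau\le1$, and set
\[
f_n=u^{n+k}-u^n,\qquad g_n=\theta^{n+k}-\theta^n,\qquad y(k,n)=\no{f_n}.
\]
There are measurable functions $a_n$ with values in $[\eps,1/\eps]$ such that
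\begin{equation}
f_n+\tau Bg_n=f_{n-1},\qquad g_n=a_nf_n\qquad\text{for }n\ge1 .
\label{lin}
\end{equation}
By \eqref{contr} and \eqref{est1}, $y(k,n)$ is nonincreasing in $n$ and at most $2M|\Omega|$. We claim that, for every $\lambda>0$,
\begin{equation}
\tau\int_\Omega|g_n|\,|B\psi_\lambda(f_n)|\le\lambda\bigl(J_\lambda(f_{n-1})-J_\lambda(f_n)\bigr)
\qquad\text{for }n\ge1
\label{est3a}
\end{equation}
\begin{equation}
\fb\bigl(\psi_\lambda(f_n)-\psi_\lambda(f_m)\bigr)\le6\lambda\bigl(J_\lambda(f_m)-J_\lambda(f_n)\bigr)
\qquad\text{for }n>m\ge0 .
\label{est3b}
\end{equation}
To get \eqref{est3a}, use \eqref{dual} with $f=f_n$, $\tilde f=f_{n-1}$ and $\chi=\psi_\lambda(f_{n-1})$. Then observe that $(f_{n-1}-f_n,\psi_\lambda(f_n))=\tau(g_n,B\psi_\lambda(f_n))$, and that $g_nB\psi_\lambda(f_n)\ge0$ by Lemma~\ref{le:obst}(i).

For \eqref{est3b}, we start from $\chi_m=\psi_\lambda(f_m)$ and define $\chi_j\in D(B)$ by
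\[
\chi_j+\tau a_jB\chi_j=\chi_{j-1}\qquad\text{for }j=m+1,\dots,n .
\]
After division by $a_j$, each of these equations is solved by the Lax--Milgram lemma. Put $\rho_j=f_j-B\chi_j$. Then $\tau a_j\rho_j=\tau g_j+\chi_j-\chi_{j-1}$ belongs to $D(B)$, and \eqref{lin} gives $\rho_j+B(\tau a_j\rho_j)=\rho_{j-1}$. Hence \eqref{contr} implies
\[
\no{\rho_n}\le\no{\rho_m}=\no{\nu_\lambda(f_m)}.
\]
We now apply \eqref{dual} with $f=\tilde f=f_n$ and $\chi=\chi_n$, and obtain
\[
\fb\bigl(\chi_n-\psi_\lambda(f_n)\bigr)+\fb(\chi_m)-\fb(\chi_n)
\le2\lambda\bigl(J_\lambda(f_m)-J_\lambda(f_n)\bigr).
\]
Since $\chi_j-\chi_{j-1}$ has the sign of $-B\chi_j$, the sequence $(\chi_j)$ satisfies \eqref{rel} for $\fb$. By \eqref{halp},
\[
\fb(\chi_m)-\fb(\chi_n)\ge\tfrac12\fb\bigl(\chi_n-\psi_\lambda(f_m)\bigr).
\]
Then \eqref{est3b} follows from the triangle inequality and from $X^2+Y^2/2\ge(X+Y)^2/3$.

\bigskip
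\textbf{Fourth a priori estimate.} In this estimate and in the next one we assume \eqref{H1} or \eqref{H2}, with $p>1$. We fix $q\in(0,1)$, depending only on $p$, such that $1<pq\le2$. We set
\[
\sigma=\frac{1-q}{4},\qquad S=\lceil h^{-q}\rceil,\qquad P=\lceil h^{2\sigma-1}\rceil,
\qquad\lambda_i=2^{i-S}M\quad(0\le i\le S).
\]
Then
\begin{equation}
S/P\le2h^{2\sigma},\qquad(P+1)h\le3h^{2\sigma}.
\label{param}
\end{equation}
We only consider $h$ so small that $S\ge4$ and $4h^\sigma\le1/2$.

By \eqref{scheme}, we have $f_n=B\chi$ with $\chi=-\tau(\theta^{n+1}+\dots+\theta^{n+k})$. As $|\chi|\le hM\le\lambda_S$, uniqueness in \eqref{obst} gives
\begin{equation}
\nu_{\lambda_S}(f_n)=0 .
\label{top}
\end{equation}
At the other end of the scale, let $e_n=\no{B\psi_{\lambda_0}(f_n)}$. We claim that
\begin{equation}
\frac1{Pk}\sum_{n=m+1}^{m+Pk}e_n\le c\,h^{pq}\qquad\text{for all }m\ge0 .
\label{est4}
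\end{equation}

Suppose first that \eqref{H1} holds, and put $\delta=2^{-S/2}$. At almost every point we can write $f_n=(r-r')+\eps(s-s')$ and $g_n=(s-s')+\eps(r-r')$, where $s\in\gamma(x,r)$, $s'\in\gamma(x,r')$ and $|s|,|s'|\le M$. Monotonicity gives $|s-s'|\le|g_n|$. Thus, on $\{|g_n|\le\delta\}$,
\[
|B\psi_{\lambda_0}(f_n)|\le|f_n|\le L|\log\delta|^{-p}+\delta\le c\,S^{-p}.
\]
On the complement we use $1\le|g_n|/\delta$ and \eqref{est3a}, whose right-hand side telescopes. The average in \eqref{est4} is therefore bounded by
\[
c\,S^{-p}+\frac{\lambda_0J_{\lambda_0}(f_m)}{\delta Ph}
\le c\,S^{-p}+c\,\frac{2^{-S/2}}{h}\le c\,h^{pq}.
\]

Suppose now that \eqref{H2} holds, and put $\delta=2^{-S/4}$. Let $\varrho_\delta$ be an even, nonnegative standard mollifier of radius $\delta$, and let $\zeta=\varrho_\delta*\sign f_n$. Then $|\zeta|\le1$ and $\no{B\zeta}\le c\|\zeta\|_{H^2(\Omega)}\le c\delta^{-2}$. Testing \eqref{obst} by $\zeta$, we have
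\[
\no{f_n}-\no{f_n-\varrho_\delta*f_n}\le(f_n,\zeta)
\le\no{\nu_{\lambda_0}(f_n)}+c\lambda_0\delta^{-2}.
\]
By Lemma~\ref{le:obst}(i), $e_n=\no{f_n}-\no{\nu_{\lambda_0}(f_n)}$. The scheme commutes with translations, so \eqref{contr} yields, for $|\xi|\le\delta$ and all $j$,
\[
\no{u^j(\cdot+\xi)-u^j}\le\no{u^0(\cdot+\xi)-u^0}\le L|\log\delta|^{-p}+2M\eps .
\]
Consequently $e_n\le c\,(S^{-p}+\eps+2^{-S/2})$. As $\eps\le h^2\le h^{pq}$, \eqref{est4} follows again.

\bigskip
\textbf{Fifth a priori estimate.} We compare the steps $h$ and $2h$, as in the proof of Marchaud's inequality. Set
\[
\Phi_n=\sum_{i=0}^{S-1}J_{\lambda_i}(f_n).
\]
This sequence is nonincreasing, and $0\le\Phi_n\le S\,y(k,n)$. Thanks to \eqref{top}, Lemma~\ref{le:canc} applies to $f_n$ and $f_{n+k}$, whose sum is $u^{n+2k}-u^n$. Together with \eqref{est3b}, it gives
\[
y(k,n+k)\le\tfrac12\,y(2k,n)+e_n+e_{n+k}+\bigl(6\,y(k,n)\,(\Phi_n-\Phi_{n+k})\bigr)^{1/2}.
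\]
We average over $n=m+1,\dots,m+Pk$. The average of $\Phi_n-\Phi_{n+k}$ is at most $\Phi_m/P$, hence at most $2h^{2\sigma}y(k,m)$ by \eqref{param}. Using the monotonicity of $y$, Jensen's inequality and \eqref{est4}, we arrive at
\begin{equation}
y\bigl(k,m+(P+1)k\bigr)\le\tfrac12\,y(2k,m)+4h^\sigma y(k,m)+c\,h^{pq}
\qquad\text{for all }m\ge0 .
\label{rec}
\end{equation}
We iterate \eqref{rec} $\ell=\lceil2/\sigma\rceil$ times, with $k$ fixed. The remainder is at most $2M|\Omega|(4h^\sigma)^\ell\le c\,h^2$, and $(1-4h^\sigma)^{-1}\le1+8h^\sigma$. For the difference quotients $Y(k,n)=y(k,n)/(k\tau)$ we thus obtain
\begin{equation}
Y\bigl(k,m+\ell(P+1)k\bigr)\le(1+8h^\sigma)\,Y(2k,m)+c\,h^{pq-1}.
\label{rec2}
\end{equation}
By \eqref{param}, the time that elapses in \eqref{rec2} does not exceed $3\ell h^{2\sigma}$.

Choose $j_0\ge1$, depending only on $p$, so that $h=2^{-j}$ meets the above smallness conditions for all $j>j_0$ and
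\[
\sum_{j>j_0}3\ell\,2^{-2\sigma j}\le\frac12 .
\]
For $\mu>j_0$ we have $Y(2^{\mu-j_0},0)\le2^{j_0+1}M|\Omega|$. Starting from this bound, we apply \eqref{rec2} with $k=2^{\mu-j}$, that is, $h=2^{-j}$, for $j=j_0+1,\dots,\mu$. Both $\prod_j(1+8\cdot2^{-\sigma j})$ and $\sum_j2^{-(pq-1)j}$ converge. We conclude that
\begin{equation}
\no{u^{n+1}-u^n}\le c\,\tau\qquad\text{whenever }n\tau\ge1/2 .
\label{est5}
\end{equation}

\bigskip
\textbf{Passage to the limit as $\tau\searrow0$.} Put $w^0=0$ and $w^n=\tau(\theta^1+\dots+\theta^n)$, so that
\begin{equation}
u^n+Aw^n+\eps w^n=u^0 .
\label{integr}
\end{equation}
Let $u_\tau,\theta_\tau,w_\tau$ take the values $u^n,\theta^n,w^n$ on $((n-1)\tau,n\tau]$. By the first estimate, $u_\tau$ and $\theta_\tau$ are bounded in $L^\infty(Q)$. Along a subsequence, $\theta_\tau\rightharpoonup^*\theta$ in $L^\infty(Q)$, and then $w_\tau(t)\rightharpoonup w(t)=\int_0^t\theta$ in $H$ for all $t>0$. The graph of $A$ is weakly closed, so \eqref{integr} shows that $w(t)\in D(A)$ and
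\[
u_\tau(t)\rightharpoonup u(t):=u_0-Aw(t)\quad\text{in }H,\ \text{ for all }t>0 .
\]
Hence \eqref{P2} holds and $u_\tau\rightharpoonup^*u$ in $L^\infty(Q)$.

Let $T=N\tau$ be a positive integer. We test \eqref{integr} by $\tau\theta^n=w^n-w^{n-1}$ and sum for $n\le N$. This gives
\[
\int_0^T(u_\tau,\theta_\tau)\,dt\le(u^0,w^N)-\frac12\fa(w^N).
\]
By lower semicontinuity and \eqref{P2},
\[
\limsup_{\tau\searrow0}\int_0^T(u_\tau,\theta_\tau)\,dt
\le(u_0,w(T))-\frac12\fa(w(T))=\int_0^T(u,\theta)\,dt .
\]
The pair $(1-\eps^2)^{-1}(u_\tau-\eps\theta_\tau,\ \theta_\tau-\eps u_\tau)$ belongs to $\gamma(x,\cdot)$ a.e., and it differs from $(u_\tau,\theta_\tau)$ by $O(\eps)$ uniformly. Since $\gamma$ induces a maximal monotone operator in $L^2(\Omega\times(0,T))$, \cite[Prop.~2.5]{Brezis} yields \eqref{P1}. This completes the proof of Proposition~\ref{pr:wp}. Theorem~\ref{th:temp} follows from \eqref{est2b} and the lower semicontinuity of the total variation.

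Under the hypotheses of Theorem~\ref{th:main}, \eqref{est5} and the weak convergence of $u_\tau(t)$ give
\begin{equation}
\no{u(t_2)-u(t_1)}\le c\,(t_2-t_1)\qquad\text{for }1\le t_1\le t_2 .
\label{lip}
\end{equation}
For an arbitrary $t_1>0$, the pair $(u(t_1\,\cdot),\theta(t_1\,\cdot))$ solves Problem~$\PP$ with the operator $t_1A$. In case (i) the constant in \eqref{lip} does not depend on the operator. Applying \eqref{lip} to the rescaled solution between the times $1$ and $t_2/t_1$, we get \eqref{main}. In case (ii) the same argument works for $t_1\le1$, since $t_1A$ still satisfies \eqref{H2}, while \eqref{lip} itself covers $t_1\ge1$. Theorem~\ref{th:main} is proved.

\section{Strong solutions}
\label{sec:strong}

We prove Theorem~\ref{th:strong}. As in \cite{BG}, the singular part of $u_t$ is excluded by comparing $u$ with a function of $u$ which is more regular in time.

Fix $0<t_1<t_2$ and let $\delta_hv(t)=v(t+h)-v(t)$. By \eqref{P2},
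\[
\frac12\frac{d}{dt}\fa(\delta_hw)=-(\delta_hu,\delta_h\theta).
\]
From \eqref{est2} and lower semicontinuity we have $\fa(\delta_hw(t_1))\le M^2|\Omega|h^2/t_1$. Hence, also by Theorem~\ref{th:main}, the integral over $\Omega$ of the nonnegative function
\[
E_h(x)=\int_{t_1}^{t_2}\Bigl(\frac{\delta_hu\,\delta_h\theta}{h^2}+\frac{|\delta_hu|}{h}\Bigr)(x,t)\,dt
\]
is bounded independently of $h$. By Fatou's lemma, $\liminf_{j\to\infty}E_{1/j}(x)<+\infty$ for a.a. $x$.

We fix such an $x$. Then $u(x,\cdot)$ belongs to $BV(t_1,t_2)$. On the closure of the domain of $\gamma(x,\cdot)$, define
\[
\Psi(r)=\int_0^r\min\{1,\partial_r\gamma^0(x,r')\}^{1/2}\,dr'.
\]
The Cauchy--Schwarz inequality gives $|\delta_h\Psi(u)|^2\le\delta_hu\,\delta_h\theta$, so that $\Psi(u(x,\cdot))\in H^1(t_1,t_2)$. Since $\Psi$ is Lipschitz continuous and $\Psi'>0$ a.e., its inverse is continuous and maps null sets to null sets. Therefore $u(x,\cdot)$ has a continuous representative of bounded variation which maps null sets to null sets. By the Banach--Zarecki theorem, this representative is absolutely continuous.

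It follows that $u$ has a pointwise time derivative a.e. in $Q$. By Theorem~\ref{th:main} and Fatou's lemma, this derivative satisfies the stated bound. By absolute continuity and Fubini's theorem, it coincides with the distribution $u_t$.

\section{A counterexample for $p<1/2$}
\label{sec:ex}

It remains to prove Proposition~\ref{pr:ex}. Take $\Omega=(0,1)$ and a large parameter $N$, and put $\rho=N^{-p}$ and $k=N^{1/2}$. Let
\[
A\theta=-\frac1N\bigl(e^{Nx}\theta_x\bigr)_x,\qquad
\gamma(x,r)=e^{-Nx}r+\partial I_{[-\rho,\rho]}(r),\qquad u_0(x)=\rho\sin kx,
\]
with homogeneous Dirichlet conditions and $\theta_0=e^{-Nx}u_0$. Then \eqref{hp:a}--\eqref{hp:bdd} hold with $M=2$.

If $s\in\gamma(x,r)$, $s'\in\gamma(x,r')$ and $|s-s'|\le\delta\le1/2$, then $|r-r'|\le\min\{2\rho,e^N\delta\}$. This is at most $2^{p+1}|\log\delta|^{-p}$ when $\delta\ge e^{-2N}$, and at most $\delta^{1/2}$ otherwise. So \eqref{H1} holds with $L$ independent of $N$.

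Let $u$ solve the linear problem
\[
u_t=\frac1Nu_{xx}-u_x,\qquad u(0,t)=u(1,t)=0,\qquad u(\cdot,0)=u_0 .
\]
The maximum principle gives $|u|\le\rho$, hence $(u,e^{-Nx}u)$ is the solution to Problem~$\PP$. The three functions
\[
U(x,t)=\rho\,e^{-t}\sin k(x-t),\qquad e^{t-k(x-t)},\qquad e^{-N(1-x)}
\]
satisfy the same linear equation. The second one is at least $1$ at $x=0$, and the third one equals $1$ at $x=1$. By comparison,
\[
|u-U|\le\rho\bigl(e^{t-k(x-t)}+e^{-N(1-x)}\bigr).
\]
As $N\to\infty$, the right-hand side is $o(\rho)$ uniformly for $1/2\le x\le3/4$ and $0\le t\le1/4$.

Choose $t_1=1/8$ and $t_2=t_1+\pi/k$. Then $U(\cdot,t_2)=-e^{-\pi/k}U(\cdot,t_1)$. Hence there is an absolute constant $c_1>0$ such that $\no{u(t_2)-u(t_1)}\ge c_1\rho$ for all large $N$. Consequently,
\[
\frac{t_1}{t_2-t_1}\,\no{u(t_2)-u(t_1)}\ge\frac{c_1}{8\pi}\,N^{1/2-p},
\]
which is unbounded when $p<1/2$.

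\end{document}
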